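\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfone}{\mathbf 1}
\newcommand{\calB}{\mathcal B}
\newcommand{\calF}{\mathcal F}

\begin{document}

\title{On the least dimensionless energy of steady vortex rings:\\
An extremal property of Hill's spherical vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dimensionless energy of a vortex ring with energy $E$, impulse $I$ and circulation $\Gamma$ is $\alpha=E/(I^{1/2}\Gamma^{3/2})$. The theory of ring formation of Gharib, Rambod and Shariff [J. Fluid Mech., 1998] rests on the premise that steady rings cannot have small $\alpha$, and the value $0.16$ of Hill's spherical vortex is commonly taken as the extreme one. We prove that $\alpha\geq\sqrt{2\pi/245}=0.1601\ldots$ for every steady ring with a nondecreasing vorticity function, with equality only for Hill's vortex. This class contains the rings produced by the Kelvin--Benjamin variational principle. We also show that the bound fails without monotonicity.
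\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In cylindrical coordinates $(r,\theta,z)$, an axisymmetric Euler flow in $\R^3$ without swirl is described by its relative vorticity $\xi=\omega^\theta/r$:
\begin{equation}\label{eq_euler}
\left\{
\begin{aligned}
&\ \rd_t\xi+\bfu\cdot\nb\xi=0,\\
&\ (u^r,u^z)=r^{-1}(-\psi_z,\psi_r),\\
&\ -\big(\psi_{rr}-r^{-1}\psi_r+\psi_{zz}\big)=r^2\xi .
\end{aligned}\right.
\end{equation}
The stream function $\psi=\psi[\xi]$ vanishes on the axis, and the fluid is at rest at infinity. With $\Pi:=\{(r,z):r>0\}$ and $dm:=r\,dr\,dz$, the circulation, the impulse and the kinetic energy are
$$\Gamma=\int_\Pi\xi\,dm,\qquad I=\pi\int_\Pi r^2\xi\,dm,\qquad E=\frac12\int_{\R^3}|\bfu|^2\,dx=\pi\int_\Pi\psi\,\xi\,dm .$$
All three are conserved, and the \textit{dimensionless energy}
$$\alpha:=\frac{E}{I^{1/2}\,\Gamma^{3/2}}$$
does not depend on the units of length and time. We ask how small $\alpha$ can be for a traveling wave.

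\begin{defn}\label{def_ring}
A \textup{steady ring} with speed $W>0$ is a nonzero, bounded, compactly supported axisymmetric function $\xi$ such that
\begin{equation}\label{eq_ring}
\xi=f(\Psi)\quad\mbox{a.e.},\qquad \Psi:=\psi[\xi]-\tfrac12Wr^2,
\end{equation}
for a bounded Borel function $f:\R\to[0,\infty)$ vanishing on $(-\infty,0]$. The ring is \textup{monotone} if the vorticity function $f$ can be chosen nondecreasing.
\end{defn}

For such $\xi$, the function $\xi(r,z-Wt)$ is a weak solution of \eqref{eq_euler}. The customary flux constant $\gamma\geq0$ has been absorbed into $f$. We allow $f$ to jump, and we assume nothing about the shape or the connectedness of the core. The basic example is Hill's spherical vortex \cite{Hill}, $\xi=\lambda\bfone_{\{|x|<a\}}$ with $\lambda,a>0$, for which
\begin{equation}\label{eq_hill}
W=\frac{2}{15}\lambda a^2,\qquad \Gamma=\frac23\lambda a^3,\qquad I=\frac{4\pi}{15}\lambda a^5,\qquad E=\frac{8\pi}{315}\lambda^2a^7 .
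\end{equation}
Its dimensionless energy is
$$\alpha_H:=\sqrt{\frac{2\pi}{245}}=0.1601\ldots$$
The following theorem is the main result of the paper.

\begin{thm}\label{thm_main}
Every monotone ring has the properties (i)--(iii) below.
\begin{enumerate}
\item[(i)] \textup{(Energy)} $\alpha\geq\alpha_H$.
\item[(ii)] \textup{(Speed)} $W^2I\geq\dfrac{2\pi}{125}\,\Gamma^3$.
\item[(iii)] \textup{(Rigidity)} Equality holds in (i), or in (ii), if and only if the ring is a Hill's vortex, up to a translation along the axis.
\end{enumerate}
On the other hand, there are steady rings, not monotone, with $\alpha<\alpha_H$.
\end{thm}

Subsection \ref{subsec_sig} explains where the question comes from. In Subsection \ref{subsec_tech} we reduce Theorem \ref{thm_main} to three statements, whose proofs are sketched in Subsection \ref{subsec_ideas}. Two consequences and some remaining questions follow in Subsections \ref{subsec_disc} and \ref{subsec_open}.

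\subsection{Significance of the dimensionless energy}\label{subsec_sig}\

\medskip
\noindent\textbf{Formation number}.
When a piston pushes fluid out of a tube, the shear layer rolls up into a ring. Gharib--Rambod--Shariff \cite{GRS} observed that the ring stops growing once the stroke is about four diameters long, and that the vorticity supplied later trails behind it. This critical ratio is called the formation number. In their explanation, the value of $\alpha$ delivered by the piston decreases during the stroke, and the ring pinches off when it falls below the values that steady rings can have. The limiting value depends on how the vorticity is distributed in the core. It was about $0.33$ in the experiments, and it is $0.16$ for Hill's vortex.

Many later models use this mechanism; see for instance \cite{MG,SG,LT,LN}. The usual procedure is to match the invariants of the discharged fluid to those of a chosen family of rings, most often the family with piecewise constant $\xi$ computed by Norbury \cite{Nor73}. Within that family, Linden--Turner \cite{LT} identified Hill's vortex as the limiting case. The value $0.16$ is also the limit of the roll-up model of de Guyon--Mulleners \cite{GM}. These computations concern particular distributions of vorticity, and they leave open whether another distribution gives a smaller value. We are not aware of an earlier proof of any positive lower bound for $\alpha$ that is uniform in the vorticity function.

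\medskip
\noindent\textbf{Monotone rings and the Kelvin--Benjamin principle}.
Following Kelvin, Benjamin \cite{Ben} proposed to obtain steady rings by maximizing $E$ among the rearrangements of a given $\xi$ with prescribed impulse. This is the principle invoked in \cite{GRS}. Maximization leads to nondecreasing vorticity functions, as in the existence theories of Friedman--Turkington \cite{FT}, Badiani--Burton \cite{BB} and Burton \cite{Bur}. Monotonicity is also assumed in the global theory of Fraenkel--Berger \cite{FB}. Theorem \ref{thm_main} thus gives the sharp bound in the class to which the principle applies, and shows that steadiness alone does not imply it.

\medskip
\noindent\textbf{Earlier characterizations of Hill's vortex}.
Amick--Fraenkel \cite{AF86} proved that Hill's vortex is the only ring whose vorticity function is a multiple of $\bfone_{(0,\infty)}$. It also maximizes $E$ when $I$ and $\sup\xi$ are given, which underlies the stability theorem of Choi \cite{Choi}. See Abe--Woo \cite{AW} for energy inequalities with other Lebesgue norms of $\xi$, and Qin--Zhan \cite{QZ} for the global continuation of Norbury's family. The variational inequalities bound the energy from \textit{above} and hold for arbitrary vorticity. Theorem \ref{thm_main} bounds it from \textit{below} and involves no norm of $\xi$ other than $\Gamma$ and $I$. Such a bound has to use the equation: $N$ widely separated copies of a ring have dimensionless energy of order $1/N$.

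\subsection{Technical statements}\label{subsec_tech}\

We use polar coordinates $r=\rho\sin\vartheta$, $z=\rho\cos\vartheta$, with $0\leq\vartheta\leq\pi$.

\begin{defn}
An axisymmetric function is \textup{oblate} if it is even in $z$ and, for each $\rho>0$, it is a nondecreasing function of $\vartheta\in[0,\pi/2]$.
\end{defn}

In words, on every sphere about the origin it increases from the poles to the equator. Our first statement concerns the shape of a ring.

\begin{thm}\label{thm_shape}
Let $\xi=f(\Psi)$ be a monotone ring. After a translation along the axis, both $\psi/r^2$ and $f(\Psi)$ are oblate.
\end{thm}

The second statement does not involve steadiness. For a bounded, compactly supported axisymmetric function $\xi$ of any sign, put
$$\calB(\xi):=\int_\Pi \xi\,u^z[\xi]\,dm .$$
This quadratic form is positive definite (Lemma \ref{lem_pos}). For $\xi\geq0$, the ratio $\calB/\Gamma$ is the instantaneous axial velocity of the centroid of $\xi$.

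\begin{thm}\label{thm_speed}
Let $\xi\geq0$ be nonzero, bounded, compactly supported and oblate. Let $\xi_*$ be the Hill's vortex centered at the origin with the same circulation and impulse. Then
$$\calB(\xi)\ \geq\ \calB(\xi_*)+\calB(\xi-\xi_*).$$
\end{thm}

The third statement provides the counterexamples.

\begin{thm}\label{thm_counter}
For all sufficiently small $|\varepsilon|$ there is a steady ring $\xi_\varepsilon$ with speed $2/15$ such that
$$\xi_\varepsilon=(1+\varepsilon\Psi)\bfone_{\{\Psi>0\}},\qquad \xi_0=\bfone_{\{|x|<1\}} .$$
The function $\varepsilon\mapsto\alpha(\xi_\varepsilon)$ is $C^1$ and has a positive derivative at $\varepsilon=0$.
\end{thm}

\begin{rmk}[Deduction of Theorem \ref{thm_main}]
Let $\xi$ be a monotone ring, translated as in Theorem \ref{thm_shape}, and let $W_*$ be the speed of $\xi_*$. Lemma \ref{lem_id} gives $\calB(\xi)=W\Gamma$, $\calB(\xi_*)=W_*\Gamma$ and $E\geq\frac57WI$. By \eqref{eq_hill}, we have $E(\xi_*)=\frac57W_*I$ and $W_*^2I=\frac{2\pi}{125}\Gamma^3$. Theorem \ref{thm_speed} therefore yields
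\begin{equation}\label{eq_stab}
\frac{\alpha}{\alpha_H}=\frac{E}{E(\xi_*)}\ \geq\ \frac{W}{W_*}\ \geq\ 1+\frac{\calB(\xi-\xi_*)}{\calB(\xi_*)} .
\end{equation}
This proves (i) and (ii). Equality in either of them forces $\calB(\xi-\xi_*)=0$, that is, $\xi=\xi_*$. The converse follows from \eqref{eq_hill}. The last assertion of Theorem \ref{thm_main} is Theorem \ref{thm_counter} with small $\varepsilon<0$. Note that \eqref{eq_stab} is a quantitative form of (iii): the excess $\alpha-\alpha_H$ controls the squared distance to Hill's vortex in the norm given by \eqref{eq_pos}.
\end{rmk}

\subsection{Key ideas}\label{subsec_ideas}\

\medskip
\noindent\textbf{From energy to speed}.
A Poho\v{z}aev identity shows that $E\geq\frac57WI$ when $f$ is nondecreasing, so it suffices to bound the speed from below. The speed is the $\xi$-weighted mean of the axial velocity. For planar pairs this formula appears in Turkington \cite{Tur}, and Choi--Jeong--Sim \cite[Section 4.2]{CJS} combined it with Steiner symmetry to bound the speed from above. For a lower bound, Steiner symmetry is not enough, because it allows long thin columns of vorticity along the axis.

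\medskip
\noindent\textbf{Monotone rings are oblate}.
As in \cite{Ni,AF86}, we regard $v=\psi/r^2$ as a function on $\R^5$, where it solves
$$-\Delta v=f\big(r^2(v-W/2)\big).$$
Moving planes give $\zeta:=-v_z>0$ for $z>0$. Formally, $\zeta$ and the angular derivative $w$ of $v$ solve the same linearized equation, except that the equation for $w$ has an extra source term. This term comes from the factor $r^2$, and it has the sign of $f'$. We use the classical device of dividing by a positive solution, and conclude that $w\geq0$. The test functions are chosen so that all other terms containing $f'$ cancel, which is why no regularity of $f$ is needed.

\medskip
\noindent\textbf{Expansion at Hill's vortex}.
The form $\calB$ is convex, so it lies above its tangent plane at $\xi_*$. Hill's vortex is not a critical point of $\calB$ at fixed $\Gamma$ and $I$, but the gradient there can be computed. Up to the two constraints, it is the sum of a nonnegative radial function and a positive radial multiple of $r^2-2z^2$. Both have a nonnegative integral against any oblate $\xi\geq0$.

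\subsection{Further technical discussions}\label{subsec_disc}\

\medskip
\noindent\textbf{The slug model}.
In the slug model \cite{GRS,MG,LT}, a column of fluid of diameter $D$ and length $L$, discharged at speed $U$, is assigned the invariants
$$\Gamma=\tfrac12UL,\qquad I=\tfrac\pi4D^2LU,\qquad E=\tfrac\pi8D^2LU^2 .$$
These give $\alpha=\sqrt{\pi/2}\,D/L$, and Theorem \ref{thm_main} has the following immediate consequence.

\begin{cor}
If a monotone ring has the circulation and the impulse of a slug, and at most its energy, then
$$\frac LD\ \leq\ \frac{7\sqrt5}{2}=7.826\ldots$$
Equality is attained, and only by Hill's vortex.
\end{cor}

This is a statement about the available steady states. It does not describe the process of pinch-off, and it does not predict the observed value near $4$, which depends on the distribution of vorticity produced by the apparatus.

\medskip
\noindent\textbf{Small impulse in Benjamin's problem}.
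The rearrangements of a nonzero function $\xi\geq0$ take every positive value of the impulse, as one sees by volume-preserving stretching along the axis. Theorem \ref{thm_shape} gives an explicit value below which none of them is a monotone ring. Let $\xi^\sharp$ be the spherically symmetric decreasing rearrangement of $\xi$ in $\R^3$.

\begin{cor}\label{cor_ben}
Every monotone ring with $\xi\leq\lambda$ satisfies
$$I(\xi)\ \geq\ I(\xi^\sharp)\ \geq\ \frac{4\pi}{15}\,\lambda^{-2/3}\Big(\frac{3\Gamma}{2}\Big)^{5/3}.$$
Both inequalities are equalities for Hill's vortex of strength $\lambda$.
\end{cor}

\subsection{Open problems}\label{subsec_open}\

The rings in Theorem \ref{thm_counter} are close to Hill's vortex, so they do not show how much is lost without monotonicity.

\begin{quest}
Is the infimum of $\alpha$ over all steady rings positive?
\end{quest}

In the plane the corresponding quantity is $E/\Gamma^2$. Our computation uses the explicit form of Hill's vortex and does not carry over.

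\begin{quest}
Is $E/\Gamma^2$ minimized by a touching pair of patches, among the odd-symmetric traveling vortex pairs with a nondecreasing vorticity function?
\end{quest}

\subsection{Outline of the paper}\

Section \ref{sec_prelim} sets up the five-dimensional formulation and proves three integral identities. Theorem \ref{thm_shape} and Corollary \ref{cor_ben} are proved in Section \ref{sec_shape}, Theorem \ref{thm_speed} in Section \ref{sec_speed}, and Theorem \ref{thm_counter} in Section \ref{sec_counter}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Notations}
\begin{itemize}
\item Points of $\R^5$ are written $y=(y',z)$ with $y'=(y_1,\dots,y_4)$. We identify a function of $(r,z)$ with a function on $\R^5$ by setting $r=|y'|$. Then $\rho=|y|$, $dy=2\pi^2r^2\,dm$, and the Laplacian of $\R^5$ acts as $\Delta=\rd_r^2+3r^{-1}\rd_r+\rd_z^2$.
\item For bounded, compactly supported axisymmetric $\xi$, we set
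\begin{equation}\label{eq_v}
v(y)=v[\xi](y):=\frac1{8\pi^2}\int_{\R^5}\frac{\xi(\bar y)}{|y-\bar y|^{3}}\,d\bar y .
\end{equation}
Then $-\Delta v=\xi$, and $v\in C^1(\R^5)\cap W^{2,p}_{loc}(\R^5)$ for every $p<\infty$. Moreover,
\begin{equation}\label{eq_decay}
|\nb^jv|=O(\rho^{-3-j})\quad\mbox{as }\rho\to\infty,\qquad j=0,1,2 .
\end{equation}
The stream function and the velocity in \eqref{eq_euler} are
$$\psi=r^2v,\qquad u^r=-rv_z,\qquad u^z=2v+rv_r .$$
\item For a steady ring we put $k:=W/2$, so that $\Psi=r^2(v-k)$. We always take the representative $\xi=f(\Psi)$. It vanishes outside the nonempty compact set $K:=\{v\geq k\}$. We also write $F(s):=\int_0^sf$.
\item The unit Hill's vortex is $\xi_H:=\bfone_{\{\rho<1\}}$. Its potential is
\begin{equation}\label{eq_vH}
v_H=\frac16-\frac{\rho^2}{10}\quad\mbox{for }\rho\leq1,\qquad v_H=\frac1{15\rho^3}\quad\mbox{for }\rho\geq1 .
\end{equation}
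\end{itemize}

\subsection{Some integral identities}\

The identities in this subsection are known in closely related forms. The first appears in the study of the axial moment of the vorticity (see \cite{CJ,EY}). For the other two, compare \cite{Tur} and \cite[Lemma 3.2]{FT}. We give the short proofs at the regularity we need.

\begin{lem}\label{lem_pos}
For every bounded, compactly supported axisymmetric $\xi$,
\begin{equation}\label{eq_pos}
\calB(\xi)=\int_\Pi v_z^2\,dm+2\int_\R v(0,z)^2\,dz .
\end{equation}
In particular, $\calB(\xi)>0$ unless $\xi=0$ a.e.
\end{lem}

\begin{proof}
Assume first that $\xi$ is smooth on $\R^5$, and put $U:=u^z=2v+rv_r$. Then $r\xi=-U_r-rv_{zz}$. Multiplying by $U$ and integrating by parts with the help of \eqref{eq_decay}, we get
$$\calB(\xi)=\frac12\int_\R U(0,z)^2\,dz+\int_\Pi rv_zU_z\,dr\,dz .$$
Since $U(0,z)=2v(0,z)$ and $rv_zU_z=rv_z^2+\frac12\rd_r(r^2v_z^2)$, this is \eqref{eq_pos}.

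For general $\xi$, convolve with radial mollifiers on $\R^5$. The mollified functions are axisymmetric and uniformly bounded, have uniformly bounded supports, and converge to $\xi$ a.e. Their potentials converge to $v$ in $C^1_{loc}$ and satisfy \eqref{eq_decay} uniformly. Hence \eqref{eq_pos} passes to the limit. Finally, $\calB(\xi)=0$ gives $v_z\equiv0$, and then $v\equiv0$ by \eqref{eq_decay}.
\end{proof}

\begin{lem}\label{lem_id}
Every steady ring satisfies
\begin{align}
\calB(\xi)&=W\Gamma,\label{eq_W}\\
7E-5WI&=6\pi\int_\Pi\big(\Psi f(\Psi)-F(\Psi)\big)\,dm .\label{eq_poho}
\end{align}
If the ring is monotone, then $E\geq\frac57WI$.
\end{lem}

\begin{proof}
The function $F(\Psi)$ is Lipschitz and vanishes on the axis and outside $K$. We have $\nb F(\Psi)=\xi\nb\Psi$ a.e., because $F'=f$ off a null set and $\nb\Psi=0$ a.e. on the preimage of any null set. As $u^z-W=\Psi_r/r$,
$$\calB(\xi)-W\Gamma=\int_\Pi\rd_r\big(F(\Psi)\big)\,dr\,dz=0 .$$

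To prove \eqref{eq_poho}, we first note that
\begin{equation}\label{eq_nehari}
\pi\int_\Pi\Psi\xi\,dm=E-\tfrac12WI .
\end{equation}
The kernel in \eqref{eq_v} is homogeneous of degree $-3$. Symmetrizing the double integral therefore gives $\int_{\R^5}\xi\,y\cdot\nb v\,dy=-\frac32\int_{\R^5}\xi v\,dy$, that is,
$$\pi\int_\Pi r^2\xi\;y\cdot\nb v\,dm=-\tfrac32E .$$
Here $y\cdot\nb=r\rd_r+z\rd_z$, and $y\cdot\nb\Psi=r^2\,y\cdot\nb v+2\Psi$. An integration by parts yields
$$-3\pi\int_\Pi F(\Psi)\,dm=\pi\int_\Pi\xi\;y\cdot\nb\Psi\,dm=-\tfrac32E+2\big(E-\tfrac12WI\big).$$
Thus $\pi\int_\Pi F(\Psi)\,dm=\frac13WI-\frac16E$. Subtracting this from \eqref{eq_nehari} gives \eqref{eq_poho}. If $f$ is nondecreasing, then $F(s)\leq sf(s)$ for all $s$, and the last claim follows.
\end{proof}

\section{Shape of monotone rings}\label{sec_shape}

Throughout this section $\xi=f(\Psi)$ is a monotone ring. Our aim is Theorem \ref{thm_shape}.

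\subsection{Reflection symmetry}\

Results of the following kind are standard consequences of the method of moving planes \cite{GNN,Est,AF86}. We use its integral form (cf. \cite{CLO}), in which the continuity of $f$ plays no role.

\begin{lem}\label{lem_sym}
After a translation in $z$, the function $v$ is even in $z$ and $v_z<0$ on $\{z>0\}$.
\end{lem}

\begin{proof}
For $\tau\in\R$, let $\Sigma_\tau:=\{z>\tau\}$, $y^\tau:=(y',2\tau-z)$ and $d_\tau(y):=v(y^\tau)-v(y)$. From \eqref{eq_v},
\begin{align*}
d_\tau(y)&=\frac1{8\pi^2}\int_{\Sigma_\tau}\Big(\frac1{|y-\bar y|^{3}}-\frac1{|y^\tau-\bar y|^{3}}\Big)\big(\xi(\bar y^\tau)-\xi(\bar y)\big)\,d\bar y&&\mbox{for }y\in\Sigma_\tau,\\
v_z(y)&=-\frac3{8\pi^2}\int_{\Sigma_\tau}\frac{\bar z-\tau}{|y-\bar y|^{5}}\big(\xi(\bar y^\tau)-\xi(\bar y)\big)\,d\bar y&&\mbox{for }y\in\rd\Sigma_\tau .
\end{align*}
Both kernels under the integral signs are positive.

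Call $\tau$ \textit{admissible} if $d_\tau\geq0$ on $K\cap\Sigma_\tau$. In this case $\xi(y^\tau)\geq\xi(y)$ on all of $\Sigma_\tau$, since the reflection preserves $r$, the function $f$ is nondecreasing, and $\xi=0$ outside $K$. So an admissible $\tau$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $d_\tau\equiv0$;
\item[(b)] $d_\tau>0$ in $\Sigma_\tau$, and $v_z<0$ on $\rd\Sigma_\tau$.
\end{enumerate}
In both cases $d_\tau\geq0$ in $\Sigma_\tau$, so the set of admissible $\tau$ is closed. It contains all large $\tau$, for which $K\cap\Sigma_\tau$ is empty. It contains no very negative $\tau$, for which $K\subset\Sigma_\tau$ is reflected into $\{v<k\}$. Hence there is a least $\tau_0\in\R$ such that every $\tau\geq\tau_0$ is admissible.

Suppose that (b) holds at $\tau_0$. The function
$$q(y,\tau):=-\int_0^1v_z\big(y',z-2t(z-\tau)\big)\,dt$$
is continuous, and $d_\tau(y)=2(z-\tau)q(y,\tau)$. By (b), we have $q(\cdot,\tau_0)>0$ on $K\cap\{z\geq\tau_0\}$. By compactness, $q(\cdot,\tau)>0$ on $K\cap\{z\geq\tau\}$ for all $\tau$ near $\tau_0$. This contradicts the minimality of $\tau_0$.

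Therefore (a) holds at $\tau_0$, and we translate so that $\tau_0=0$. If (a) also held at some $\tau>0$, then $v$ would be periodic in $z$, contrary to \eqref{eq_decay} and $v\not\equiv0$. So (b) holds for all $\tau>0$.
\end{proof}

\subsection{Angular monotonicity}\

We keep the normalization of Lemma \ref{lem_sym}, and define
$$Q:=\{y\in\R^5:y_1>0,\ z>0\},\qquad Y:=z\,\rd_{y_1}-y_1\,\rd_z,\qquad w:=Yv,\qquad\zeta:=-v_z .$$
Then $\zeta>0$ on $\{z>0\}$. Since $v$ is even in $y_1$ and in $z$, we have $w=0$ on $\rd Q$.

\begin{lem}\label{lem_ang}
We have $w\geq0$ in $Q$.
\end{lem}

\begin{proof}
The functions $w$ and $\zeta$ are continuous, and they belong to $H^1(\R^5)$ by \eqref{eq_decay}. The field $Y$ generates rotations, so it is divergence free and commutes with $\Delta$. As $\xi$ is bounded with compact support,
\begin{equation}\label{eq_weak}
\int_{\R^5}\nb w\cdot\nb\varphi\,dy=-\int_{\R^5}\xi\,Y\varphi\,dy,\qquad
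\int_{\R^5}\nb\zeta\cdot\nb\varphi\,dy=\int_{\R^5}\xi\,\varphi_z\,dy
\end{equation}
for all $\varphi\in H^1(\R^5)$. Let $\chi(t):=\min\{\max\{t,0\},1\}$, and define in $Q$
$$g:=-\frac w\zeta,\qquad\varphi_1:=\zeta\,\chi(g),\qquad\varphi_2:=w\,\chi(g).$$

\noindent\textit{(Claim 1)} Extended by zero, $\varphi_1$ and $\varphi_2$ belong to $H^1(\R^5)$.

\smallskip
The pair $(\varphi_1,\varphi_2)$ equals $(0,0)$ where $g\leq0$, equals $(-w,-w^2/\zeta)$ where $0\leq g\leq1$, and equals $(\zeta,w)$ where $g\geq1$. It is thus a globally Lipschitz function of $(w,\zeta)\in\R\times(0,\infty)$, and $|\varphi_i|\leq|w|$. So $\varphi_i\in H^1(Q)$, and $\varphi_i$ is continuous up to $\rd Q$ with boundary value zero. The claim follows.

\medskip
By \eqref{eq_weak} and Claim 1,
\begin{equation}\label{eq_J}
J:=\int_Q\big(\nb w\cdot\nb\varphi_1-\nb\zeta\cdot\nb\varphi_2\big)\,dy=-\int_{\R^5}\xi\,\big(Y\varphi_1+\rd_z\varphi_2\big)\,dy .
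\end{equation}

\noindent\textit{(Claim 2)} We have $J\geq0$.

\smallskip
Take $\kappa\in C_c^\infty(0,1)$ with $\kappa\geq0$ and $\int\kappa=1$, and put $f_n(s):=\int f(s-t/n)\kappa(t)\,dt$. These functions are smooth, nondecreasing and uniformly bounded, and they vanish on $(-\infty,0]$. They converge pointwise to the left limit $f(s-)$.

There are at most countably many $s$ with $f(s-)\neq f(s)$, and $f(s)>0$ for each of them. For such $s$, the set $\{\Psi=s\}$ has measure zero. Indeed, $\Psi\in W^{2,p}_{loc}(\Pi)$, so its first and second derivatives vanish a.e. on this set, whereas a.e. on this set
$$-\big(\Psi_{rr}-r^{-1}\Psi_r+\Psi_{zz}\big)=r^2\xi=r^2f(s)>0 .$$
Hence the functions $f_n(\Psi)\in C^1(\R^5)$, which are supported in $K$, converge to $\xi$ in $L^2(\R^5)$.

Now $Y\Psi=r^2w+2y_1z(v-k)$ and $\Psi_z=-r^2\zeta$. Since $w\varphi_1=\zeta\varphi_2$, we obtain
\begin{align*}
-\int_{\R^5}f_n(\Psi)\big(Y\varphi_1+\rd_z\varphi_2\big)\,dy
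&=\int_Qf_n'(\Psi)\big(\varphi_1\,Y\Psi+\varphi_2\,\Psi_z\big)\,dy\\
&=2\int_Qf_n'(\Psi)\,(v-k)\,y_1z\,\varphi_1\,dy .
\end{align*}
The last integrand is nonnegative, because $f_n'\geq0$, $\varphi_1\geq0$, and $f_n'(\Psi)=0$ wherever $v\leq k$. Letting $n\to\infty$ and using \eqref{eq_J} proves the claim.

\medskip
It remains to compute $J$. In $Q$, the function $g$ is continuous and locally $H^1$, with $\zeta\nb w-w\nb\zeta=-\zeta^2\nb g$. The two terms $\chi(g)\nb w\cdot\nb\zeta$ in $J$ cancel, and we are left with
$$J=\int_Q(\zeta\nb w-w\nb\zeta)\cdot\nb\big(\chi(g)\big)\,dy=-\int_{Q\cap\{0<g<1\}}\zeta^2|\nb g|^2\,dy .$$
By Claim 2, $\nb(\chi(g))=0$ a.e. in $Q$. As $Q$ is connected, $\chi(g)$ is constant. At a boundary point with $y_1=0$ and $z>0$ we have $w=0$ and $\zeta>0$, so the constant is zero. Hence $g\leq0$ in $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_shape}]
In $Q$ we have $w=(y_1/r)(zv_r-rv_z)=(y_1/r)\,\rd_\vartheta v$. By Lemmas \ref{lem_sym} and \ref{lem_ang}, the function $v=\psi/r^2$ is oblate. Then $\Psi_+=\rho^2\sin^2\vartheta\,(v-k)_+$ is oblate, being a product of two nonnegative oblate functions. Since $f$ is nondecreasing, so is $f(\Psi)=f(\Psi_+)$ as a function of $\vartheta\in[0,\pi/2]$, and it is even in $z$.
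\end{proof}

\subsection{A moment inequality on spheres}\

Oblateness will be used only through the next lemma. Put
$$P:=r^2-\tfrac23\rho^2=\tfrac13(r^2-2z^2).$$

\begin{lem}\label{lem_mom}
Let $\eta$ be bounded, compactly supported and oblate, and let $b=b(\rho)\geq0$ be continuous. Then $\int_\Pi bP\eta\,dm\geq0$.
\end{lem}

\begin{proof}
We have $dm=\rho^2\sin\vartheta\,d\rho\,d\vartheta$ and $\int_0^\pi P\sin\vartheta\,d\vartheta=0$. Let $\vartheta_0\in(0,\pi/2)$ be given by $\sin^2\vartheta_0=2/3$. For each $\rho$,
$$\int_0^\pi P\eta\sin\vartheta\,d\vartheta=2\rho^2\int_0^{\pi/2}\big(\sin^2\vartheta-\sin^2\vartheta_0\big)\big(\eta(\rho,\vartheta)-\eta(\rho,\vartheta_0)\big)\sin\vartheta\,d\vartheta .$$
The integrand on the right is nonnegative. Multiply by $b\rho^2$ and integrate in $\rho$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_ben}]
Translate the ring as in Theorem \ref{thm_shape}. Lemma \ref{lem_mom} with $b=1$ and the rearrangement inequality give
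$$I(\xi)=\frac12\int_{\R^3}r^2\xi\,dx\ \geq\ \frac13\int_{\R^3}|x|^2\xi\,dx\ \geq\ \frac13\int_{\R^3}|x|^2\xi^\sharp\,dx=I(\xi^\sharp).$$
Choose $a$ with $\frac23\lambda a^3=\Gamma$. Then $\xi^\sharp-\lambda\bfone_{\{|x|<a\}}$ has integral zero, and its product with $|x|^2-a^2$ is nonnegative. Hence $I(\xi^\sharp)\geq I(\lambda\bfone_{\{|x|<a\}})=\frac{4\pi}{15}\lambda a^5$, which is the stated bound.
\end{proof}

\section{Speed of oblate vorticity distributions}\label{sec_speed}

In this section we prove Theorem \ref{thm_speed}. The symmetric bilinear form of $\calB$ is
$$\calB(\xi,\eta):=\frac12\int_\Pi\big(\xi\,u^z[\eta]+\eta\,u^z[\xi]\big)\,dm .$$

\subsection{First variation at Hill's vortex}

\begin{lem}\label{lem_grad}
For every bounded, compactly supported axisymmetric $\xi$,
\begin{equation}\label{eq_grad}
2\calB(\xi,\xi_H)=\frac{\Gamma(\xi)}3-\frac{I(\xi)}{6\pi}+\int_\Pi\big(A(\rho)+b(\rho)P\big)\,\xi\,dm,
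\end{equation}
where $A=0$ and $b=\frac3{10}$ for $\rho\leq1$, and
$$A(\rho)=\frac{(\rho-1)^2(\rho+2)}{9\rho},\qquad b(\rho)=\frac16+\frac1{3\rho^3}-\frac1{5\rho^5}\qquad\mbox{for }\rho\geq1 .$$
In particular, $A$ and $b$ are continuous and nonnegative.
\end{lem}

\begin{proof}
Let $v=v[\xi]$. Since $r\,u^z[\xi]=\rd_r(r^2v)$, integrating first in $r$ gives
$$\int_\Pi\xi_H\,u^z[\xi]\,dm=\int_0^\pi v\big|_{\rho=1}\,\sin^3\vartheta\,d\vartheta=\tfrac43\,\bar v,$$
where $\bar v$ is the mean of $v$ over the unit sphere $S^4\subset\R^5$. By Newton's theorem, the mean of $|\cdot-\,y|^{-3}$ over $S^4$ is $\max\{1,|y|\}^{-3}$. Using \eqref{eq_v} and $dy=2\pi^2r^2dm$, we find
$$\int_\Pi\xi_H\,u^z[\xi]\,dm=\frac13\int_\Pi\frac{r^2}{\max\{1,\rho\}^{3}}\,\xi\,dm .$$
On the other hand, \eqref{eq_vH} gives
$$u^z[\xi_H]=\frac13-\frac{\rho^2}5-\frac{r^2}5\quad\mbox{for }\rho\leq1,\qquad
u^z[\xi_H]=\frac2{15\rho^3}-\frac{r^2}{5\rho^5}\quad\mbox{for }\rho\geq1 .$$
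Thus $2\calB(\xi,\xi_H)=\int_\Pi\big(\frac13-\frac{r^2}6+h\big)\xi\,dm$, where
$$h:=u^z[\xi_H]+\frac{r^2}{3\max\{1,\rho\}^3}-\frac13+\frac{r^2}6 .$$
For $\rho\leq1$ we get $h=\frac3{10}r^2-\frac15\rho^2=\frac3{10}P$. For $\rho\geq1$, substituting $r^2=P+\frac23\rho^2$,
$$h=\frac2{15\rho^3}-\frac13+b\,r^2=bP+\frac{\rho^2}9+\frac2{9\rho}-\frac13=bP+A .$$
This proves \eqref{eq_grad}.
\end{proof}

\subsection{Proof of Theorem \ref{thm_speed}}

\begin{proof}
By \eqref{eq_hill}, there is exactly one pair $(\lambda,a)$ for which $\xi_*=\lambda\bfone_{\{\rho<a\}}$ has the circulation and the impulse of $\xi$. The scaling $\xi\mapsto\lambda^{-1}\xi(a\,\cdot)$ preserves oblateness and multiplies each of $\Gamma$, $I$ and $\calB$ by a positive constant. We may therefore assume that $\xi_*=\xi_H$.

The integral in \eqref{eq_grad} vanishes for $\xi_H$, since $A=0$ on the unit ball and $P$ has mean zero on spheres. Apply \eqref{eq_grad} to $\xi$ and to $\xi_H$, and subtract. As the circulations and the impulses agree,
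$$2\calB(\xi-\xi_H,\xi_H)=\int_\Pi(A+bP)\,\xi\,dm .$$
Expanding the quadratic form around $\xi_H$, we arrive at the identity
$$\calB(\xi)=\calB(\xi_H)+\calB(\xi-\xi_H)+\int_\Pi A\,\xi\,dm+\int_\Pi bP\,\xi\,dm .$$
The first integral is nonnegative because $A\geq0$ and $\xi\geq0$. The second is nonnegative by Lemma \ref{lem_mom}.
\end{proof}

\section{Steady rings without monotonicity}\label{sec_counter}

We now prove Theorem \ref{thm_counter}. The construction relies on the nondegeneracy of Hill's vortex, which is well known; see Norbury \cite{Nor72}, Amick--Fraenkel \cite{AF88} and Radu--Stevenson \cite{RS}. We give a direct argument, since we need differentiability with respect to a parameter of either sign.

\subsection{A branch through Hill's vortex}\

Fix $\sigma\in(0,1)$. For $j=1,2$, let $X^j$ be the space of functions in $C^{j,\sigma}(S^4)$ that depend only on $z$ and are even in $z$. For small $\eta\in X^2$, put
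$$D_\eta:=\{\,te\ :\ e\in S^4,\ 0\leq t<1+\eta(e)\,\}.$$
For small $(\eta,\varepsilon)$, each of the problems
\begin{equation}\label{eq_two}
\left\{\begin{aligned}
-\Delta\phi^-&=1+\varepsilon r^2\phi^-&&\mbox{in }D_\eta,\\
\phi^-&=0&&\mbox{on }\rd D_\eta,
\end{aligned}\right.
\qquad\quad
\left\{\begin{aligned}
\Delta\phi^+&=0&&\mbox{in }\R^5\setminus\overline{D_\eta},\\
\phi^+&=0&&\mbox{on }\rd D_\eta,\\
\phi^+&\to-\tfrac1{15}&&\mbox{as }\rho\to\infty
\end{aligned}\right.
\end{equation}
has a unique solution, which inherits the symmetries of $D_\eta$. Define $\calF(\eta,\varepsilon)\in X^1$ by
$$\calF(\eta,\varepsilon)(e):=\big(\rd_\rho\phi^--\rd_\rho\phi^+\big)\big((1+\eta(e))e\big).$$

\begin{lem}\label{lem_ift}
There is a $C^1$ curve $\varepsilon\mapsto\eta_\varepsilon\in X^2$, defined near $0$, such that $\eta_0=0$ and $\calF(\eta_\varepsilon,\varepsilon)=0$.
\end{lem}

\begin{proof}
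Let $\tilde\eta$ be the harmonic extension of $\eta$ to the unit ball. The map $y\mapsto(1+\tilde\eta(y))y$ pulls the interior problem back to the ball. The coefficients of the resulting operator depend smoothly on $(\eta,\varepsilon)$ in $C^{0,\sigma}$, and the operator is invertible at $(0,0)$. By Schauder theory, the pulled-back solution depends smoothly on $(\eta,\varepsilon)$ in $C^{2,\sigma}$. The Kelvin transform of $\phi^++\frac1{15}$ solves a Dirichlet problem in a perturbed ball and is treated in the same way. Hence $\calF$ is $C^1$ near $(0,0)$.

At $(0,0)$ the solutions are $\phi_0^-=\frac1{10}(1-\rho^2)$ and $\phi_0^+=\frac1{15}(\rho^{-3}-1)$. On $S^4$,
$$\rd_\rho\phi_0^\pm=-\tfrac15,\qquad\rd_\rho^2\phi_0^--\rd_\rho^2\phi_0^+=-1 .$$
In particular, $\calF(0,0)=0$. Differentiating the boundary conditions shows that the variations of $\phi^-$ and $\phi^+$ in the direction $\eta$ are the interior and the decaying exterior harmonic extensions of $\eta/5$. Let $\Lambda$ be the Dirichlet-to-Neumann map of the unit ball. By the Kelvin transform, the exterior extension of $\eta$ has radial derivative $-(\Lambda+3)\eta$ on $S^4$. Therefore
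$$D_\eta\calF(0,0)\eta=-\eta+\tfrac15\Lambda\eta+\tfrac15(\Lambda+3)\eta=\tfrac25(\Lambda-1)\eta .$$

The operator $\Lambda+1:X^2\to X^1$ is an isomorphism, by Schauder theory for the Robin problem. Since $X^2$ embeds compactly in $X^1$, the operator $\Lambda-1$ is Fredholm of index zero. As $\Lambda$ multiplies spherical harmonics of degree $l$ by $l$, the kernel of $\Lambda-1$ consists of linear functions, and the only one in $X^2$ is zero. The implicit function theorem now applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm_counter}}

\begin{proof}
Take $\eta=\eta_\varepsilon$ in \eqref{eq_two}, and let $\phi$ be the function equal to $\phi^-$ in $D_\eta$ and to $\phi^+$ outside. Both pieces vanish on $\rd D_\eta$, and their derivatives in the transversal direction $\rd_\rho$ agree there. So $\phi\in C^1(\R^5)$, and $v:=\phi+\frac1{15}$ satisfies
$$-\Delta v=\xi_\varepsilon:=(1+\varepsilon r^2\phi)\bfone_{D_\eta}\quad\mbox{in }\R^5,\qquad v\to0\quad\mbox{as }\rho\to\infty .$$
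Hence $v=v[\xi_\varepsilon]$, and with $W=2/15$ we have $\Psi=r^2\phi$.

For small $|\varepsilon|$, we have $\xi_\varepsilon\geq\frac12$ and $\Psi<1$ in $D_\eta$. The maximum principle gives $\phi>0$ in $D_\eta$ and $\phi<0$ outside $\overline{D_\eta}$. Thus $\xi_\varepsilon$ is a steady ring with vorticity function
$$f_\varepsilon(s)=\big(1+\varepsilon\min\{s,1\}\big)\bfone_{(0,\infty)}(s),$$
which is nondecreasing when $\varepsilon\geq0$. Pulling the integrals back to the unit ball shows that $\Gamma$, $I$ and $E$ are $C^1$ functions of $\varepsilon$.

Write $\alpha(\xi_\varepsilon)=R(\varepsilon)\sqrt{S(\varepsilon)}$, where
$$R:=\frac E{WI},\qquad S:=\frac{W^2I}{\Gamma^3}.$$
By \eqref{eq_poho},
$$R(\varepsilon)=\frac57+\frac{3\pi\varepsilon}{7WI}\int_\Pi\Psi_+^2\,dm,$$
so $R'(0)>0$. For $\varepsilon\geq0$ the ring is monotone, and Theorem \ref{thm_main}(ii) gives $S(\varepsilon)\geq S(0)$. (That part of Theorem \ref{thm_main} uses only Sections \ref{sec_prelim}--\ref{sec_speed}.) Hence $S'(0)\geq0$, and the derivative of $\alpha(\xi_\varepsilon)$ at $\varepsilon=0$ is positive.
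\end{proof}

\end{document}
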